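\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={6.5in,9.0in},centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
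\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.~}}

\title{Superlinear stochastic heat equation on $\R^d$:\\
critical noise growth, Osgood drift and rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global solutions of the stochastic heat equation on $\R^d$ with an Osgood-type drift
and a diffusion coefficient of order $|z|^{1+\alpha/d}$, where $\alpha$ is the index in the improved
Dalang's condition. For drifts of order $|z|\log|z|$, every rough initial condition is allowed,
including constants and the Dirac mass. The solution is unique under a one-sided bound on the
derivative of the drift. We show that the improved Dalang's condition is necessary for this result,
that the balance between the growth of the drift and that of the data is sharp, and that the
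one-sided bound cannot be dropped. For bounded data in $L^p$ and coefficients vanishing at zero,
Osgood's condition gives both existence and uniqueness.

\bigskip
\noindent{\it Keywords.} Stochastic heat equation; global solution; critical exponent; Osgood
condition; Dalang's condition; rough initial data.
\end{abstract}

\section{Introduction}

This paper concerns global solutions of the stochastic heat equation (SHE)
\begin{equation}\label{E:SHE}
\begin{cases}
\partial_t u(t,x)=\frac12\Delta u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),& t>0,\ x\in\R^d,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where $b$ and $\sigma$ are locally Lipschitz. The centered Gaussian noise $\dot W$ has covariance
$\delta(t-s)f(x-y)$, where $f$ is a nonnegative and nonnegative-definite tempered measure. Let
$p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and
\[
k(t):=\int_{\R^d}p_t(x)f(\ud x)=(2\pi)^{-d}\int_{\R^d}e^{-t|\xi|^2/2}\hat f(\ud\xi).
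\]
The {\it improved Dalang's condition} with index $\alpha\in(0,1)$ reads
\begin{equation}\label{E:Dalang}
\int_{\R^d}\frac{\hat f(\ud\xi)}{(1+|\xi|^2)^{1-\alpha}}<\infty,
\qquad\text{or equivalently,}\qquad \int_0^1t^{-\alpha}k(t)\,\ud t<\infty .
\end{equation}
Since $k$ is nonincreasing, it implies the following condition, in which we also allow $\alpha=1$:
\begin{equation}\label{E:Weak}
\sup_{0<t\le1}t^{1-\alpha}k(t)<\infty .
\end{equation}
Condition \eqref{E:Weak} holds with $\alpha=1/2$ for space-time white noise in $d=1$, with
$\alpha=1-\beta/2$ for $f(x)=|x|^{-\beta}$, $0<\beta<2\wedge d$, and with $\alpha=1$ for bounded
$f$. The initial condition is always {\it rough}: it is a signed measure with
$\int e^{-a|x|^2}|u_0|(\ud x)<\infty$ for all $a>0$. The mild form of \eqref{E:SHE} is
\begin{equation}\label{E:Mild}
u(t,x)=(p_t*u_0)(x)+\int_0^t\!\!\int_{\R^d}p_{t-s}(x-y)
\big[b(u(s,y))\,\ud y\,\ud s+\sigma(u(s,y))\,W(\ud s,\ud y)\big].
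\end{equation}

Extending the work of Dalang, Khoshnevisan and Zhang \cite{DKZ} on an interval, Chen and Huang
\cite[Theorem 1.1]{CH} proved global existence and uniqueness for \eqref{E:SHE} under
\eqref{E:Dalang} when $b(0)=\sigma(0)=0$, $u_0\in L^\infty\cap L^p$, and
\begin{equation}\label{E:CH}
b(z)=o(|z|\log|z|),\qquad \sigma(z)=o\big(|z|(\log|z|)^{\alpha/2}\big).
\end{equation}
With $O$ in place of $o$ they obtained a local solution. They asked whether constant and Dirac data
can be treated, and whether \eqref{E:CH} can be relaxed to an Osgood-type condition. Chen, Foondun,
Huang and Salins \cite{CFHS} answered the second question. They kept the same data and allowed
$|b(z)|\le|z|\ell(|z|)$ and $|\sigma(z)|\le|z|\ell(|z|)^{\alpha/2}(\log\ell(|z|))^{-1/2}$, where
$\ell$ is nondecreasing and satisfies {\it Osgood's condition}
\begin{equation}\label{E:Osgood}
\int_1^\infty\frac{\ud z}{z\,\ell(z)}=\infty .
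\end{equation}
They left the optimal growth of $\sigma$ open. For data that do not decay, superlinear drifts were
treated by Salins \cite{S22} for constant $\sigma$, and by Shang and Zhang \cite{ShZ} for bounded
$\sigma$ in $d=1$. The closest result is that of Joseph and Ovhal \cite{JO}. They consider white
noise on $\R$, nonnegative data of subexponential growth, $b(z)=z\log(1+z)$, and a nonnegative
$\sigma$ with $\sigma(0)=0$ whose Lipschitz constant on $[-N,N]$ is $O((\log N)^\eta)$ for some
$\eta<1/4$.

Power growth of $\sigma$ has been reached when the total mass is finite. For white noise on an
interval and $b=0$, Mueller \cite{M91,M00} identified the threshold $|z|^{3/2}$, and Salins
\cite{S25} proved non-explosion at the threshold. Salins and Zhang \cite{SZ} reached
$|z|^{1+\alpha/d}$ on bounded domains with $b=0$ and $\sigma\ge0$. On the circle, Salins \cite{S24}
added an Osgood drift, assuming a polynomial lower bound on $|\sigma|$. On the whole space,
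subcritical powers and integrable data were studied by Krylov \cite{K} and by Choi and Han
\cite{ChH}.

Our aim is to allow the critical power, an Osgood-type drift and infinite mass simultaneously. Fix a
continuous nondecreasing function $\ell$ on $[0,\infty)$ such that $\ell(z)\ge\log(e+z)$ and
$\ell(z)=O(z^\epsilon)$ as $z\to\infty$ for every $\epsilon>0$. We assume that
\begin{equation}\label{E:Growth}
|b(z)|\le(1+|z|)\,\ell(|z|)\quad\text{and}\quad|\sigma(z)|\le L(1+|z|)^{1+\alpha/d},\qquad z\in\R.
\end{equation}
Write $B_R=B(0,R)$. We call a nondecreasing function $M\ge0$ {\it admissible} if
\begin{equation}\label{E:Adm}
\lim_{R\to\infty}\int_{R+M(R)}^{\exp(R^2)}\frac{\ud z}{z\,\ell(z)}=+\infty,
\end{equation}
and we call $u_0$ admissible if $R\mapsto|u_0|(B_R)$ is. We do not require solutions to have moments,
so we define them through the weak form. Let $\cL=\partial_t+\frac12\Delta$, and let
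$\ip{\cdot,\cdot}$ be the pairing in the space variable.

\begin{definition}\label{D:Sol}
A {\it solution} of \eqref{E:SHE} is an adapted continuous field $u$ on $(0,\infty)\times\R^d$ such
that
\begin{enumerate}[(i)]
\item $\ud\ip{u,\varphi}=\big(\ip{u,\cL\varphi}+\ip{b(u),\varphi}\big)\ud t
+\int\varphi\,\sigma(u)W(\ud t,\ud x)$ for $t>0$ and all $\varphi\in C_c^\infty(\R^{1+d})$;
\item $M_u(t,R):=\sup_{0<s\le t}\|u(s)\|_{L^1(B_R)}<\infty$ a.s., for all $t$ and $R$;
\item $\|u(t)-p_t*u_0\|_{L^1(B_R)}\to0$ in probability as $t\downarrow0$, for all $R$.
\end{enumerate}
It is {\it admissible} if $M_u(T,\cdot)$ is a.s.\ admissible for every $T$.
\end{definition}

\begin{theorem}\label{T:Main}
Let $b$ and $\sigma$ be locally Lipschitz and satisfy \eqref{E:Growth}. Assume either that
\eqref{E:Dalang} holds, or that \eqref{E:Weak} holds and $u_0\in L^1_{\rm loc}(\R^d)$.
\begin{enumerate}[(a)]
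\item (Global solution) If $u_0$ is admissible, then \eqref{E:SHE} has an admissible solution that
dominates every other admissible solution.
\item (Uniqueness) There is at most one admissible solution if, for some constant $L_1\ge1$,
\begin{equation}\label{E:OneSide}
b'(z)\le L_1\,\ell(|z|)\quad\text{for a.e. }z\in\R.
\end{equation}
\item (Data in $L^p$) Suppose that $b(0)=\sigma(0)=0$, that $u_0\in L^\infty\cap L^p(\R^d)$ for some
$p<\infty$, and that \eqref{E:Osgood} holds. Then there is exactly one solution that is a.s.\ bounded
on $(0,T]\times\R^d$ for every $T$. Neither \eqref{E:Adm} nor \eqref{E:OneSide} is needed here.
\item The solutions in (a) and (c) satisfy \eqref{E:Mild}, where the stochastic integral is the limit
in probability of Walsh integrals cut off near $s=0$ and $|y|=\infty$. Almost surely, they are locally
H\"older continuous on $(0,\infty)\times\R^d$, of any order below $\alpha/2$ in time and below
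$\alpha$ in space.
\end{enumerate}
\end{theorem}

\begin{example}[Data and coefficients covered by Theorem \ref{T:Main}]
(1) For $\ell(z)=C\log(e+z)$, condition \eqref{E:Adm} says that $\log(1+M(R))=o(R^2)$. So when
$b(z)=O(|z|\log|z|)$, {\it every} rough initial condition is admissible. (2) If $\ell(z)$ behaves like
a finite product $\log z\cdot\log\log z\cdots$ of iterated logarithms, then every $u_0$ for which
$|u_0|(B_R)$ grows polynomially is admissible, in particular $1$ and $\delta_0$. (3) For white noise
on $\R$, the equation $\partial_tu=\frac12\partial_x^2u+u\log(1+|u|)+|u|^{3/2}\dot W$ with
$u_0\equiv1$ has a unique admissible solution.
\end{example}

\begin{remark}[Comparison with earlier results]
Parts (c) and (d) contain \cite[Theorem 1.1]{CH} and make its local solution global. Parts (a) and (b)
answer the question of \cite{CH} on constant and Dirac data, and they cover the equations in \cite{JO}.
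They need no condition on $b(0)$ or $\sigma(0)$, on the sign of $\sigma$, or on its local Lipschitz
constants. Unlike \cite{CFHS}, we assume that $\ell(z)=O(z^\epsilon)$. Under \eqref{E:Osgood} this
excludes only irregular functions $\ell$. Some restriction of this kind is needed for unbounded data,
even without noise \cite{LRS}.
\end{remark}

The hypotheses of Theorem \ref{T:Main} are optimal in the following sense.

\begin{theorem}\label{T:Sharp}
\begin{enumerate}[(a)]
\item (Noise) Let $\alpha\in(0,1)$, $b=0$ and $\sigma(z)=|z|^{1+\alpha/d}$. If \eqref{E:Dalang} fails,
then there is no solution with $u_0=\delta_0$. Hence this equation is solvable for all rough initial
conditions if and only if \eqref{E:Dalang} holds.
\item (Drift and data) Let $\sigma=0$ and $b(z)\ge z\ell(z)$ for $z\ge0$. If $u_0\ge0$ is not admissible
and $u_0(B_R)\ge R^{d+1}$ for large $R$, then there is no nonnegative solution.
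\item (Uniqueness) There are a nondecreasing locally Lipschitz $b$ with $|b(z)-z|\le1$ and a rough
$u_0$ such that \eqref{E:SHE} with $\sigma=0$ has two solutions, both admissible for
$\ell(z)=\log(e+z)$.
\end{enumerate}
\end{theorem}

Theorem \ref{T:Main} rests on the following interior estimate, which bounds a solution in terms of its
mass in a single ball. Its time-integrated form is polynomial in the mass, and this is what allows a
superlinear drift. From now on $T>0$ is fixed. Unless we say otherwise, $C$ depends only on
$(d,\alpha,f,\ell,L,T)$.

\begin{theorem}[Local bounds]\label{T:Local}
Assume \eqref{E:Weak} and \eqref{E:Growth}, and let $u$ be a solution. Let $B=B(y,R)$ with $R\ge1$,
and let $K\ge1$ and $m>0$. Suppose that $\tau\le T$ is a stopping time such that
\[
\int_B(|u(t,x)|-K)^+\,\ud x\le m\qquad\text{for }0<t\le\tau .
\]
Put $\bar m=m+KR^d$ and $U_\rho(t)=\sup_{x\in B(y,R-\rho)}|u(t,x)|$.
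\begin{enumerate}[(a)]
\item For $0<\rho\le1/2$ there is a random variable $\cN\ge0$ with $\E\cN\le Cm\bar m^5\rho^{-4}$ such
that, with $H_\rho=C\bar m^2\rho^{-d}$,
\begin{equation}\label{E:Local}
\sup_{\rho^2\le t\le\tau}U_\rho(t)\le2^{(d+1)\cN}H_\rho
\quad\text{and}\quad
\int_{[\rho^2,\tau]}U_\rho(t)^{1/d}\,\one_{\{U_\rho(t)>H_\rho\}}\,\ud t\le C\cN .
\end{equation}
Moreover,
\begin{equation}\label{E:Local0}
\E\int_0^\tau t^3U_\rho(t)^{1/d}\,\ud t\le C\bar m^6\rho^{-4}.
\end{equation}
\item If \eqref{E:Dalang} holds, then $\E\log^+\sup_{0<t\le\tau}t^{d/2}U_{1/2}(t)\le C\bar m^9$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Growth rate of the drift]\label{C:Rate}
Assume \eqref{E:Weak} and \eqref{E:Growth}. There is $\kappa=\kappa(d)\ge1$ such that every solution
$u$ admits a progressively measurable process $a\ge0$ with $\E\int_0^Ta(t)^2\ud t\le C$ and
\[
\ell(|u(t,x)|)\le\ell\Big(\big[2+|x|+M_u\big(t,\sqrt{|x|^2+2}\,\big)\big]^\kappa\Big)+a(t),
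\qquad 0<t\le T,\ x\in\R^d.
\]
\end{corollary}

\begin{remark}[Sources of the method]
Controlling peaks by the mass goes back to Mueller \cite{M91}. The idea of charging each doubling of
the supremum to the quadratic variation of the mass is due to Salins \cite{S25}, and \eqref{E:Boxes}
below is a localized relative of \cite[Theorem 1]{SZ}. We select points as in the doubling lemma of
\cite{PQS}, and we split the drift as in \cite{S24}. Time-dependent weights were used for logarithmic
drifts in \cite{ShZ,JO}. The additional ingredients here are the localization, the time-integrated
bound, and the treatment of the sign changes of $\sigma$ in Lemma \ref{L:QV}.
\end{remark}

Three questions are not settled here. (1) Is \eqref{E:OneSide} needed for bounded data outside $L^p$?
The data in Theorem \ref{T:Sharp}(c) are unbounded. (2) For $u_0\equiv1$, admissibility is somewhat
stronger than \eqref{E:Osgood}, and Theorem \ref{T:Sharp}(b) does not apply. How far can it be
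relaxed? (3) For which $f$ can the exponent $1+\alpha/d$ be raised if only bounded data are
considered?

Section \ref{S:Local} contains the proofs of Theorem \ref{T:Local} and Corollary \ref{C:Rate}.
Theorems \ref{T:Main} and \ref{T:Sharp} follow in Sections \ref{S:Main} and \ref{S:Sharp}.

\section{Local bounds at the critical exponent}\label{S:Local}

We assume \eqref{E:Weak} in this section and the next. Let $\pi_Kz=(z\wedge K)\vee(-K)$. Let
$\phi_\epsilon$ be the standard mollifier, and fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and
$\chi=1$ on $B_2$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and set
\[
\|g\|_\cH^2=\int f(\ud z)\int g(y)g(y-z)\,\ud y,\qquad\|g\|_+=\big\||g|\big\|_\cH .
\]
Since $f\ge0$, the seminorm $\|g\|_+$ is monotone in $|g|$. It dominates $\|g\|_\cH$, with equality if
$g$ has one sign. Also, $\sum_j\|g\one_{E_j}\|_+^2\le\|g\|_+^2$ for disjoint sets $E_j$. If $g$
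vanishes outside a ball of radius $r$, then
\begin{equation}\label{E:L2}
\|g\|_+^2\le f(B_{2r})\|g\|_{L^2}^2\le Cr^dk(r^2)\|g\|_{L^2}^2 .
\end{equation}

\subsection{Stochastic convolutions}

For $\bx=(t,x)$, let $\|\bx\|=|t|^{1/2}\vee|x|$ and $Q_r(\bx)=[t-r^2,t]\times\bar B(x,r)$. Let $\cP_r$
be the lattice tiling of $\R^{1+d}$ by translates of $[0,r^2)\times[0,r/\sqrt d)^d$. Fix a smooth
$\eta:\R^{1+d}\to[0,1]$, supported in $\{\|\bx\|<1\}$ and equal to one near the origin. Set
\[
\cK_r(t,x)=p_t(x)\one_{\{t>0\}}\eta(t/r^2,x/r).
\]
Then $(\partial_t-\frac12\Delta)\cK_r=\delta_0-\cE_r$, where $\cE_r$ is smooth, $\int\cE_r=1$ and
$|\cE_r|\le Cr^{-d-2}$. We denote space-time convolution by $\star$, and write
$(\cK\diamond g)(t,x)=\iint\cK(t-s,x-y)g(s,y)W(\ud s,\ud y)$. Testing the equation with the smooth
kernel $\cK_r-\cK_\rho$ and letting $\rho\to0$ shows that every solution satisfies
\begin{equation}\label{E:Rep}
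u=\cE_r\star u+\cK_r\star b(u)+\cK_r\diamond\sigma(u)\qquad\text{for }t>r^2 .
\end{equation}

\begin{lemma}\label{L:Conv}
Let $g$ be predictable, zero for $t\notin(0,T]$, and bounded by a constant $S$. For $0<\rho\le1$, put
$Z_\rho=(\cK_\rho-\cK_{\rho/2})\diamond g$ and $\varepsilon(\rho)=\rho^{2-2\alpha}k(\rho^2)\le C$. Then
$Z_\rho$ is smooth, and
\begin{equation}\label{E:Deriv}
\|\partial_t^i\nabla^jZ_\rho(\bx)\|_q\le C_{q,i,j}\,S\rho^{\alpha-2i-j}\qquad\text{for all }q\ge2 .
\end{equation}
For $q=2+3d/\alpha$,
\begin{equation}\label{E:Boxes}
\sum_{P\in\cP_\rho}\E\sup_P|Z_\rho|^q\le CS^{q-2}\rho^d\varepsilon(\rho)\,\E\int_0^T\|g(s)\|_+^2\,\ud s .
\end{equation}
\end{lemma}

\begin{proof}
The kernel is smooth, so we may differentiate under the integral. The variable
$\rho^{2i+j}\partial_t^i\nabla^jZ_\rho(\bx)$ is the stochastic integral of $g$ against a kernel bounded
by $C_{i,j}\rho^{-d}\one_{Q_\rho(\bx)}$. By the Burkholder--Davis--Gundy inequality, its $q$-th moment
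is at most $C_{q,i,j}\E V(\bx)^{q/2}$, where
\[
V(\bx):=\rho^{-2d}\int\|(g\one_{Q_\rho(\bx)})(s)\|_+^2\,\ud s\le CS^2\rho^{2\alpha}\varepsilon(\rho)
\]
by \eqref{E:L2}. This gives \eqref{E:Deriv}. By Fubini's theorem,
$\int V(\bx)\ud\bx\le C\rho^{2-d}\int\|g(s)\|_+^2\ud s$. Since $2+3d/\alpha>d+1$, the Sobolev
embedding on each rescaled box bounds the left side of \eqref{E:Boxes} by
\[
C\rho^{-d-2}\,\E\int\big(|Z_\rho|^q+|\rho\nabla Z_\rho|^q+|\rho^2\partial_tZ_\rho|^q\big)\ud\bx
\le C\rho^{-d-2}\,\E\int V^{q/2}\,\ud\bx .
\]
It remains to use $V^{q/2-1}\le CS^{q-2}\rho^{3d}\varepsilon(\rho)$.
\end{proof}

Summing \eqref{E:Deriv} over $\rho=2^{-i}r$, $i\ge0$, we get, for $r\le1$ and $0<\alpha'<\alpha$,
\begin{equation}\label{E:Holder}
\|(\cK_r\diamond g)(\bx)-(\cK_r\diamond g)(\by)\|_q\le C_{q,\alpha'}S\|\bx-\by\|^{\alpha'} .
\end{equation}
The next lemma replaces the assumption $\sigma(0)=0$. It plays the role of the repulsive drift in
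\cite{M98}.

\begin{lemma}\label{L:Ref}
For $g$ as in Lemma \ref{L:Conv}, there is an adapted continuous field $v$ with $v(0)=0$, $|v|\le1$ and
$\ud v=(\frac12\Delta v+\beta)\ud t+g\,\ud W$ in the weak sense, where $\|\beta(t,x)\|_2\le C_S$.
Moreover, $\|v(t,x)\|_2\le CSt^{\alpha/4}$.
\end{lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty(\R)$ with $|\vartheta(z)|\le|z|\wedge1$ and $\vartheta(z)=z$ for
$|z|\le1/2$. Put $Z^i=Z_{2^{-i}}$ and $\delta_i=\frac12(i+1)^{-2}$, and define
\[
v=\sum_{i\ge0}\delta_i\vartheta(Z^i/\delta_i)=\cK_1\diamond g+\sum_{i\ge0}h_i,
\qquad h_i:=\delta_i\vartheta(Z^i/\delta_i)-Z^i .
\]
Then $|v|\le1$. Each $h_i$ is smooth, and
\[
|(\partial_t-\tfrac12\Delta)h_i|\le C\big(|\partial_tZ^i|+|\Delta Z^i|+|\nabla Z^i|^2/\delta_i\big)
\one_{\{|Z^i|\ge\delta_i/2\}} .
\]
By \eqref{E:Deriv}, the bracket has $L^4(\Omega)$-norm at most $C_S4^i/\delta_i$. The event has
probability at most $C_{S,q}(2^{-i\alpha}/\delta_i)^q$ for every $q$. Hence the series
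$\beta=-\cE_1\diamond g+\sum_i(\partial_t-\frac12\Delta)h_i$ converges in $L^2(\Omega)$, uniformly in
$(t,x)$, and $v$ solves the stated equation. Finally, $Z^i(0,\cdot)=0$, so \eqref{E:Deriv} gives
$\|v(t,x)\|_2\le CS\sum_i2^{-i\alpha}(1\wedge4^it)\le CSt^{\alpha/4}$.
\end{proof}

\subsection{A Kato-type inequality}

\begin{lemma}\label{L:Kato}
Let $B$ be a ball, $t_0\ge0$, and $\tau\le T$ a stopping time. Let $w$ be adapted and continuous on
$[t_0,T]\times\bar B$, and suppose that
\[
\ud w=(\tfrac12\Delta w+\beta)\ud t+\theta w\,\ud W\qquad\text{weakly in $B$, for }t_0\le t\le\tau .
\]
Here $\beta$ and $\theta$ are predictable, $\beta\in L^2([t_0,T]\times B)$ a.s., and
$\sup_B|\theta(t,\cdot)|$ is dominated by a continuous adapted process. Then, for
$0\le\varphi\in C_c^\infty(\R\times B)$,
\begin{equation}\label{E:Kato}
\ud\ip{w^+,\varphi}\le\big(\ip{w^+,\cL\varphi}+\ip{\beta^+\one_{\{w\ge0\}},\varphi}\big)\ud t
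+\int\varphi\,\theta w^+\,W(\ud t,\ud x)\qquad\text{on }[t_0,\tau],
\end{equation}
in the sense that the two sides differ by the differential of a nondecreasing process.
\end{lemma}

\begin{proof}
By localization we may assume that $w$, $\theta$ and $\iint\beta^2$ are bounded by a constant. Take
$\chi_0\in C_c^\infty(B)$ equal to one near the spatial support of $\varphi$. Then $\tilde w=\chi_0w$
solves the same equation on $\R^d$, with $\beta$ replaced by
\[
F=\chi_0\beta+\tfrac12w\Delta\chi_0-\nabla\cdot(w\nabla\chi_0)\in L^2(\Omega\times[t_0,T];H^{-1}).
\]
Put $\theta=0$ outside $B$. After time $\tau$, put $\theta=F=0$ and let $\tilde w$ follow the heat flow.

Set $\cM_\epsilon(t,x)=\int_{t_0}^t\int\phi_\epsilon(x-y)\theta(s,y)W(\ud s,\ud y)$. By \eqref{E:L2},
$\ud[\cM_\epsilon(\cdot,x)]\le C_\epsilon\ud t$. Therefore
\[
\ud w_\epsilon=(\tfrac12\Delta w_\epsilon+F)\ud t+w_\epsilon\,\ud\cM_\epsilon,
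\qquad w_\epsilon(t_0)=\tilde w(t_0),
\]
has a variational solution in $L^2(\Omega\times[t_0,T];H^1)$, and It\^o's formula applies to
$\ip{\Phi(w_\epsilon),\varphi}$ when $\Phi\in C^2$ has a bounded second derivative \cite{P}. Choose
$\Phi$ with $\Phi=0$ on $(-\infty,0]$, $\Phi'=1$ on $[\delta,\infty)$ and $0\le\Phi''\le2/\delta$. The
term containing $\Phi''|\nabla w_\epsilon|^2$ is nonpositive, and the It\^o correction is at most
$C_\epsilon\delta\,\ud t$. Letting $\delta\to0$, we obtain \eqref{E:Kato} for $w_\epsilon$, with the
stochastic integrand $\theta\,\phi_\epsilon*(\varphi w_\epsilon^+)$.

Next, write $p=p_{t-s}(x-\cdot)$. The mild forms give
\[
(w_\epsilon-\tilde w)(t,x)=\int_{t_0}^t\!\int\theta\Big\{\phi_\epsilon*\big[p(w_\epsilon-\tilde w)\big]
+\big(\phi_\epsilon*[p\tilde w]-p\tilde w\big)\Big\}W(\ud s,\ud y).
\]
By the Cauchy--Schwarz inequality and $|\hat\phi_\epsilon|\le1$, we have
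$\int\|\phi_\epsilon*(p\psi)\|_+^2\ud x\le k(2(t-s))\|\psi\|_{L^2}^2$, and the same holds without
$\phi_\epsilon$. So $\int\|\phi_\epsilon*[p\tilde w]-p\tilde w\|_+^2\ud x$ is bounded by a multiple of
$k(2(t-s))$. By \eqref{E:L2} it tends to zero for each $s<t\wedge\tau$. Hence
$D_\epsilon(t)=\E\|w_\epsilon(t)-\tilde w(t)\|_{L^2}^2$ satisfies
\[
D_\epsilon(t)\le C'\int_{t_0}^tk(2(t-s))D_\epsilon(s)\,\ud s+\delta_\epsilon(t),
\]
where $C'$ does not depend on $\epsilon$ and $\delta_\epsilon\to0$ boundedly. Multiply by
$e^{-\lambda t}$ with $\lambda$ large and integrate. This shows that $w_\epsilon\to\tilde w$ in
$L^2(\Omega\times[t_0,T]\times\R^d)$.

The stochastic integrals now converge by \eqref{E:L2}. Along a subsequence,
$\limsup\one_{\{w_\epsilon\ge0\}}\le\one_{\{\tilde w\ge0\}}$ a.e. Thus \eqref{E:Kato} holds between
almost all pairs of times, and then between all pairs by continuity.
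\end{proof}

\subsection{Quadratic variation at each level}

We use the setting of Theorem \ref{T:Local}. In particular, $\int_B(1+|u(t)|)\le m_1:=C\bar m$ on
$(0,\tau]$. Fix $\varphi\in C_c^\infty((0,\infty)\times B)$ with $0\le\varphi\le1$. For $J\subset\R$ and
$z\ge0$, define
\[
\mu(J)=\E\int_0^\tau\|\varphi\,\sigma(u)\one_J(u)\|_+^2\,\ud s,\qquad
\Gamma(z)=\E\int_0^\tau\!\!\int_{\{|u|\ge z\}}(1+|u|)\big(|\cL\varphi|+\ell(|u|)\varphi\big)\ud x\,\ud s .
\]
Let $I_0=\{|z|<1\}$ and $I_j=\{2^{j-1}\le|z|<2^j\}$ for $j\ge1$, and put $\mu_j=\mu(I_j)$. Quadratic
variations involve $\|\cdot\|_\cH$, which may be much smaller than $\|\cdot\|_+$ if $\sigma$ changes
sign. We recover $\|\cdot\|_+$ by cutting $u$ at the zeros of $\sigma$.

\begin{lemma}\label{L:QV}
We have $\sup_j\mu_j\le C\bar m\,(\bar m+\Gamma(0))$ and
$\sum_j\mu_j\le C\bar m\,\big(\bar m+\Gamma(0)+\sum_{j\ge1}\Gamma(2^j)\big)$.
\end{lemma}

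\begin{proof}
By \eqref{E:L2}, $\|\one_B\|_+^2\le C\bar m^2$, so $\mu([-2,2])\le C\bar m^2$. By symmetry it suffices
to treat the levels above $2$. We use the following observation. Suppose that $0\le X\le m_1$, $X(0)=0$
and $\ud X\le\ud A+\ud\cM$, where $A$ is nondecreasing, $\cM$ is a local martingale, and all three are
continuous. Then It\^o's formula for $2m_1X-X^2\ge0$ and localization give
\begin{equation}\label{E:Obs}
\E[\cM]_\tau\le2m_1\E A_\tau .
\end{equation}

\step{1} Let $z\ge2$ be a zero of $\sigma$. Lemma \ref{L:Kato} applies to $u-z$. Thus
$X_z=\ip{(u-z)^+,\varphi}$ satisfies $\ud X_z\le\ud A_z+\ud\cM_z$, where $A_z$ is the increasing process
in the definition of $\Gamma(z)$ and $\cM_z=\iint\varphi\,\sigma(u)\one_{\{u>z\}}\ud W$. By
\eqref{E:Obs}, $\E[\cM_z]_\tau\le2m_1\Gamma(z)$. Put $\cM_\infty=0$. If $z'>z$ is a zero or $\infty$, and
$\sigma$ does not vanish on $(z,z')$, then $\mu((z,z'))=\E[\cM_z-\cM_{z'}]_\tau$. Hence
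\begin{equation}\label{E:Layer}
\mu((z,z'))\le8m_1\Gamma(z).
\end{equation}

\step{2} We show that \eqref{E:Layer} also holds for any two zeros with $2\le z<z'\le2z$. Take zeros
$z=z_0<\dots<z_n=z'$. For $1\le i\le n$, set $l_i=z_i-z_{i-1}$ and
\[
a_i=\frac{X_{z_{i-1}}-X_{z_i}}{l_i}=\frac1{l_i}\int_{z_{i-1}}^{z_i}\ip{\one_{\{u>s\}},\varphi}\,\ud s .
\]
Then $a_0:=m_1/z\ge a_1\ge\dots\ge a_n\ge a_{n+1}:=0$. The process
$Y=\sum_{i=1}^nl_i(2a_0a_i-a_i^2)+2a_0X_{z_n}$ is nonnegative and starts from zero. It\^o's formula and
summation by parts give
\[
\ud Y=2\sum_{i=0}^n(a_i-a_{i+1})\,\ud X_{z_i}-\sum_{i=1}^nl_i^{-1}\,\ud[\cM_{z_{i-1}}-\cM_{z_i}] .
\]
The coefficients $a_i-a_{i+1}$ are nonnegative with sum $a_0$, and $\ud A_{z_i}\le\ud A_z$. Therefore
\[
\sum_{i=1}^nl_i^{-1}\,\E[\cM_{z_{i-1}}-\cM_{z_i}]_\tau\le2m_1\Gamma(z)/z .
\]
Let $J$ be the union of those intervals $(z_{i-1},z_i)$ on which $\sigma$ does not vanish. Since
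$\sum l_i\le z$, the triangle and Cauchy--Schwarz inequalities yield $\mu(J)\le2m_1\Gamma(z)$. The
points $z_i$ can be chosen so that $J$ contains any given finite family of components of
$\{\sigma\ne0\}\cap(z,z')$. The claim follows by monotone convergence.

\step{3} Let $z_*\le\infty$ be the first zero of $\sigma$ in $[2,\infty)$. Take $v$ from Lemma
\ref{L:Ref} with $g=\sigma(\pi_2u)$. The noise coefficient of $w=u-v$ is $\sigma(u)-\sigma(\pi_2u)$,
which vanishes unless $|w|\ge1$. So Lemma \ref{L:Kato} applies, and the martingale part of
$\ip{w^+,\varphi}$ is $\iint\varphi\,(\sigma(u)-\sigma(2))\one_{\{u>2\}}\ud W$. By \eqref{E:Obs}, its
expected quadratic variation is at most $2m_1(\Gamma(0)+C\bar m)$. Remove the bounded term $\sigma(2)$
and subtract $\cM_{z_*}$. Since $\sigma$ has one sign on $(2,z_*)$, we get
$\mu((2,z_*))\le C\bar m(\bar m+\Gamma(0))$.

\step{4} Cut $(2,\infty)$ at the smallest and the largest zero of $\sigma$ in each block
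$[2^j,2^{j+1}]$, $j\ge1$, that contains a zero. Each resulting interval $J$ is covered by one of Steps
1--3. At most two of these intervals start in a given block, and each $I_j$ meets at most three of
them. Thus $\mu(I_j\cap(2,\infty))\le3\sum_J\mu(I_j\cap J)$. Both assertions follow, because
$\sum_j\mu(I_j\cap J)\le\mu(J)$ and $\Gamma$ is nonincreasing.
\end{proof}

\subsection{Counting the peaks -- Proof of Theorem \ref{T:Local}}

\begin{proof}[Proof of Theorem \ref{T:Local}]
If $Q_r(\bx)\subset(0,\tau]\times B$, then $|\cE_r\star u(\bx)|\le C_0(K+mr^{-d})$. Set
$r_n=(4C_0m2^{-n})^{1/d}$. Since $|b(z)|\le C(1+|z|)^{1+1/d}$, there is $C_1\ge1$ such that
\begin{equation}\label{E:Small}
r_n\le1\quad\text{and}\quad C_0(K+mr_n^{-d})+r_n^2\sup_{|z|\le2^{n+d+1}}|b(z)|\le2^{n-1}
\qquad\text{if }2^n\ge C_1\bar m^2 .
\end{equation}
We consider only such $n$. For $\varphi$ as in Lemma \ref{L:QV}, put
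\[
Y_n=\cK_{r_n}\diamond\big(\varphi\,\sigma(u)\one_{\{|u|<2^{n+d+1}\}}\one_{\{t\le\tau\}}\big).
\]
Call a pair $(n,P)$ with $P\in\cP_{r_n}$ {\it bad} if $\sup_P|Y_n|\ge2^{n-1}$. Let $\cN$ be the number
of bad pairs.

\step{1} We first bound $\E\cN$. Split $Y_n$ according to the level $u\in I_j$, $j\le n+d+1$, and the
scale $\rho=2^{-i}r_n$, $i\ge0$. Apply \eqref{E:Boxes} to each piece $Z^{ij}$ with
$S=C2^{j(1+\alpha/d)}$. The tiling $\cP_\rho$ refines $\cP_{r_n}$, and $(1+\alpha/d)(q-2)=q+1$. Hence
\[
2^{-nq}\sum_{P\in\cP_{r_n}}\E\sup_P|Z^{ij}|^q\le Cm\,2^{(j-n)(q+1)-id}\,\varepsilon(2^{-i}r_n)\mu_j .
\]
By the inequalities of Chebyshev, Minkowski and H\"older,
\[
\E\cN\le Cm\sum_n\sum_{j\le n+d+1}\sum_{i\ge0}2^{(j-n-i)/2}\varepsilon(2^{-i}r_n)\mu_j .
\]
The function $\varepsilon$ is bounded, and
$\sum_n\varepsilon(2^{-i}r_n)\le C\int_0^1t^{-\alpha}k(t)\ud t$. We conclude that
\begin{equation}\label{E:Count}
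\E\cN\le Cm\sum_j\mu_j,\qquad\text{and}\qquad\E\cN\le Cm\sup_j\mu_j\ \text{ under \eqref{E:Dalang}}.
\end{equation}

\step{2} Let $\lambda_0=2^{d+3}C_0m$, $H\ge2C_1\bar m^2$ and $r=(\lambda_0/H)^{1/d}$. Suppose that
$Q=Q_r(\bx)$ lies in $\{\varphi=1,\ t\le\tau\}$ and that $|u(\bx)|\ge2^{(d+1)\nu}H$ for an integer
$\nu\ge0$. We claim that at least $\nu+1$ bad pairs satisfy $r_n\le r$ and $P\cap Q\ne\emptyset$.

Put $D(\by)=r-\|\by-\bx\|$ on $Q$, and let $\lambda=2^{(d+1)i}\lambda_0$ with $0\le i\le\nu$. The function
$D^d|u|$ vanishes at the bottom of $Q$ and is at least $\lambda$ at $\bx$. So there is $\by\in Q$ at
which it equals $\lambda$, such that it does not exceed $\lambda$ up to the time of $\by$. We have
$|u(\by)|\ge H$. Define $n$ by $2^n\le|u(\by)|<2^{n+1}$. Then $2^n\ge C_1\bar m^2$ and
\[
r_n^d\le8C_0m/|u(\by)|=8C_0mD(\by)^d/\lambda\le(D(\by)/2)^d .
\]
It follows that $Q_{r_n}(\by)\subset Q$, and that $|u|\le2^d|u(\by)|<2^{n+d+1}$ on $Q_{r_n}(\by)$.
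Therefore $\cK_{r_n}\diamond\sigma(u)=Y_n$ at $\by$. Indeed, this holds at nearby earlier rational
points by the local property of stochastic integrals, and both fields are continuous. Now
\eqref{E:Rep} and \eqref{E:Small} give $|Y_n(\by)|\ge2^{n-1}$. So $n$ and the box containing $\by$ form a
bad pair.

Suppose that $\lambda$ and $\lambda'$, with points $\by$ and $\by'$, produce the same pair. Then
$D(\by')\le\frac32D(\by)$ and $|u(\by')|<2|u(\by)|$, so $\lambda'<2^{d+1}\lambda$. By symmetry
$\lambda'=\lambda$, which proves the claim.

\step{3} We prove (a). Let $t_0\ge0$. Choose $\varphi$ equal to one on
$[t_0+\frac9{16}\rho^2,T]\times B(y,R-\frac34\rho)$ and supported in
$[t_0+\frac14\rho^2,\infty)\times B(y,R-\frac12\rho)$, with $|\cL\varphi|\le C\rho^{-2}$. Take the constant
in $H_\rho$ so large that Step 2 applies, with $r\le\rho/4$, to every $H\ge H_\rho$. On
$[t_0+\rho^2,\tau]$ we then have $U_\rho\le2^{(d+1)\cN}H_\rho$. Moreover, the set of times in this
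interval at which $U_\rho>H$ has measure at most $2r^2\cN=C(m/H)^{2/d}\cN$. Sum over $H=2^iH_\rho$ and
use $H_\rho\ge m^2$. This gives \eqref{E:Local} on $[t_0+\rho^2,\tau]$.

Put $I(\rho)=1+\E\int_{[t_0+\rho^2,\tau]}U_\rho^{1/d}\ud t$. Since
$\ell(z)\log(e+z)\le C(1+z)^{1/(2d)}$, the mass bound and the Cauchy--Schwarz inequality give
$\Gamma(0)+\sum_j\Gamma(2^j)\le C\bar m\rho^{-2}I(\rho/2)^{1/2}$. By Lemma \ref{L:QV} and
\eqref{E:Count},
\begin{equation}\label{E:Iter}
\E\cN\le Cm\bar m^2\rho^{-2}I(\rho/2)^{1/2},\qquad\text{and hence}\qquad
I(\rho)\le C\bar m^3\rho^{-2}I(\rho/2)^{1/2}.
\end{equation}
Suppose first that $t_0>0$, and stop also at the first $t\ge t_0$ with $\sup_B|u(t)|\ge N$. Then $I$ is a
bounded function of $\rho$, and iterating \eqref{E:Iter} gives
\[
I(\rho)\le\prod_{i\ge0}\big(C\bar m^3\rho^{-2}4^i\big)^{2^{-i}}\le C\bar m^6\rho^{-4}.
\]
Let $N\to\infty$ and $t_0\downarrow0$. By monotone convergence, the same bound holds for $t_0=0$ and the
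original $\tau$. Then \eqref{E:Iter} gives $\E\cN\le Cm\bar m^5\rho^{-4}$. To obtain \eqref{E:Local0}, use
the bound for $I(\rho)$ on $[\rho^2,T]$, and the bound for $I(2^{-i}\rho)$ on
$[4^{-i}\rho^2,4^{1-i}\rho^2]$ for $i\ge1$.

\step{4} We prove (b). Take $\varphi=\varphi_1(t)\varphi_2(x)$. Here $\varphi_1$ is nondecreasing on
$[0,T]$ and equals one on $[\delta,T]$, while $\varphi_2$ equals one on $B(y,R-\frac38)$ and is supported
in $B(y,R-\frac14)$. Young's inequality gives $\ell(U)\le C(1+t^3U^{1/d}+t^{-3/7})$. So
$\Gamma(0)\le C\bar m^7$ by \eqref{E:Local0}, uniformly in $\delta$. By Lemma \ref{L:QV} and the second
bound in \eqref{E:Count}, $\E\cN\le C\bar m^9$. Now use Step 2 with $H=C\bar m^2t^{-d/2}$, where $C$ is
so large that $r\le\frac18\wedge\frac12\sqrt t$. It gives
$t^{d/2}U_{1/2}(t)\le C\bar m^22^{(d+1)\cN}$ on $[2\delta,\tau]$. Take logarithms and expectations, and
let $\delta\downarrow0$.
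\end{proof}

\subsection{Growth rate of the drift -- Proof of Corollary \ref{C:Rate}}

\begin{proof}[Proof of Corollary \ref{C:Rate}]
For integers $j\ge1$ and $n\ge0$, let
$\tau_{j,n}=T\wedge\inf\{t>0:\|u(t)\|_{L^1(B_{\sqrt{j+1}})}>2^n\}$. Apply \eqref{E:Local0} on
$B_{\sqrt{j+1}}$ with $K=1$, $m=2^n$ and $\rho=\sqrt{j+1}-\sqrt j$. Its right side is at most
$C2^{6n}j^{3d+2}$. Hence
\[
\xi(t):=\sum_{j,n}2^{-7n}j^{-3d-4}\,t^3\sup_{B_{\sqrt j}}|u(t)|^{1/d}\,\one_{\{t\le\tau_{j,n}\}}
\quad\text{satisfies}\quad\E\int_0^T\xi\,\ud t\le C .
\]
Given $(t,x)$, write $M=M_u(t,\sqrt{|x|^2+2})$. Take $j=\lfloor|x|^2\rfloor+1$ and the least $n$ with
$2^n\ge1+M$. Then $t\le\tau_{j,n}$, so that
\[
|u(t,x)|\le(2+|x|+M)^{\kappa/2}\,(t^{-3}\xi(t))^d,\qquad\kappa:=4d(3d+11).
\]
Since $\ell(z_1z_2)\le\ell(z_1^2)+\ell(z_2^2)$, we may take $a=\ell((t^{-3}\xi)^{2d})$. It satisfies
$a^2\le C(1+(t^{-3}\xi)^{1/8})\le C(1+\xi+t^{-3/7})$.
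\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Main}

Put $G(s)=\ell(e^s)$. Condition \eqref{E:Adm} says that $\int_{\log(R+M(R))}^{R^2}\ud s/G(s)\to\infty$.
Since $G(s)\ge s$, multiplying either limit of integration by a positive constant changes this integral
by a bounded amount. The integral is also at most $R^2/\ell(R+M(R))$. So, if $M$ is admissible and
$c\ge1$,
\begin{equation}\label{E:Stable}
\tilde M(R):=[cR+M(cR)]^c\ \text{ is admissible,}\quad\text{and}\quad
\log\tilde M(R)\le\ell(\tilde M(R))=o(R^2).
\end{equation}

We use the following test functions. Let $\gamma=1/(36T)$ and $R\ge1$, and set
\[
\zeta(t,x)=\gamma\big(|x|^2-(2-t/T)R^2\big),\qquad
\varphi_R(t,x)=\frac{\chi(x/R)}{1+e^{\zeta(t,x)}},\qquad0\le t\le T .
\]
Then $\varphi_R\ge1/2$ on $B_R$. The function $S(\zeta)=1/(1+e^\zeta)$ satisfies $|S''|\le-S'$, and
$-S'\ge S/2$ for $\zeta\ge0$. On $B_{3R}$ this gives
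\[
\cL S(\zeta)=(\gamma R^2/T+\gamma d)S'+2\gamma^2|x|^2S''\le18\gamma^2R^2S' .
\]
Since $\zeta\ge2\gamma R^2$ outside $B_{2R}$, it follows that
\begin{equation}\label{E:Weight}
\cL\varphi_R\le-9\gamma^2R^2\varphi_R\one_{\{\zeta\ge0\}}+Ce^{-2\gamma R^2}\one_{B_{3R}} .
\end{equation}

\subsection{Bounds for the truncated equations}

Let $u_0$ be admissible, and put $u_{0,N}=\phi_{1/N}*(\one_{B_N}u_0)$ for $N\ge1$. Let $\cU$ be the
family of mild solutions that start from some $u_{0,N}$ and have bounded, globally Lipschitz
coefficients obeying \eqref{E:Growth}. By the Lipschitz theory \cite{D,CH}, these solutions exist and
are continuous up to $t=0$. They satisfy Definition \ref{D:Sol}, and
$\sup_y\E\sup_{[0,T]\times B(y,1)}|u|<\infty$ for each of them.

\begin{lemma}\label{L:Unif}
Under the assumptions of Theorem \ref{T:Main}(a), the following hold uniformly over $u\in\cU$.
\begin{enumerate}[(i)]
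\item There is an admissible $\bar M$ such that
$\PP\big(M_u(T,R)>\bar M(R)\text{ for some }R\ge R_0\big)\to0$ as $R_0\to\infty$.
\item On compact subsets of $(0,T]\times\R^d$, the parabolic H\"older norms of $u$ of any order below
$\alpha$ are bounded in probability.
\item For each $R$, $\|u(t)-p_t*u(0)\|_{L^1(B_R)}\to0$ in probability as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R_n=4^n$. Define $\psi_n$ and $m_n$ by
\[
\psi_n'=G(2\kappa\psi_n),\qquad\psi_n(0)=(d+1)\log\big(4R_n+|u_0|(B_{4R_n})\big),\qquad m_n=e^{\psi_n(T)} .
\]
These solutions are global, because \eqref{E:Adm} implies \eqref{E:Osgood}. Put $\bar M=m_n$ on
$(R_{n-1},R_n]$. Since $\int_{2\kappa\psi_n(0)}^{2\kappa\psi_n(T)}\ud s/G=2\kappa T$, the function
$\bar M$ is admissible.

Fix a large $n$ and write $R=R_n$. Take $v$ and $\beta$ from Lemma \ref{L:Ref} with
$g=\sigma(\pi_2u)$. Set $w=u-v$ and $X=\ip{2+|w|,\varphi_R}$. Note that $1+|u|\le2+|w|\le3+|u|$. Lemma
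\ref{L:Kato}, applied to $\pm w$, gives
\[
\ud X\le\big(\ip{2+|w|,\cL\varphi_R+\ell(|u|)\varphi_R}+\ip{|\beta|,\varphi_R}\big)\ud t+\ud\cM
\]
for a local martingale $\cM$. Let $c_0=S(2\gamma)$. Let $\tau\le T$ be the first time at which
$M_u(t,4R)>m_{n+1}$ or $X(t)\ge c_0e^{\psi_n(t)}$.

Let $t<\tau$. If $\zeta(t,x)\le0$, then $\varphi_R(s,x')\ge c_0$ for $s\le t$ and $|x'|^2\le|x|^2+2$. So
$M_u(t,\sqrt{|x|^2+2})\le e^{\psi_n(t)}$, and Corollary \ref{C:Rate} gives
$\ell(|u(t,x)|)\le\psi_n'(t)+a(t)$. At the other points of $B_{3R}$, Corollary \ref{C:Rate} and
\eqref{E:Stable} give
\[
\ell(|u(t,x)|)\le\ell(m_{n+1}^{2\kappa})+a(t)\le9\gamma^2R^2+a(t).
\]
By \eqref{E:Weight}, we therefore have
\[
\cL\varphi_R+\ell(|u|)\varphi_R\le(\psi_n'+a)\varphi_R+Ce^{-2\gamma R^2}\one_{B_{3R}} .
\]
Also $e^{-2\gamma R^2}m_{n+1}\le1$ for large $n$, by \eqref{E:Stable}. So the nonnegative process
$Y(t)=X(t)\exp(-\psi_n(t)-\int_0^ta)$ satisfies
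\[
\E Y(\tau)\le e^{-\psi_n(0)}\big(|u_0|(B_{4R})+CR^d\big)\le C/R .
\]

Let $F_n=\{M_u(T,R_n)\le m_n\}$. On $F_n^c\cap F_{n+1}\cap\{\int_0^Ta\le\lambda\}$ we have
$Y(\tau)\ge c_0e^{-\lambda}$, so this event has probability at most $Ce^\lambda4^{-n}$. For each fixed
$u\in\cU$, we have $\E M_u(T,R_n)=O(R_n^d)$, while $m_n\ge R_n^{d+1}$. Hence, almost surely, $F_n$ occurs
for all large $n$. Considering the last $n$ for which it fails, we find for large $n_0$ that
\[
\PP\Big(\bigcup_{n\ge n_0}F_n^c\Big)\le C/\lambda+Ce^\lambda4^{-n_0}.
\]
This proves (i).

(ii) By (i) and Theorem \ref{T:Local}(a), the supremum of $|u|$ over a compact subset of
$(0,T]\times\R^d$ is bounded in probability. Now use \eqref{E:Rep}, \eqref{E:Holder} and Kolmogorov's
criterion.

(iii) Suppose that Lemma \ref{L:Kato} applies to $w$ on $[0,\tau]\times B_{R+1}$, with drift $\beta_w$. Put
\[
A_t=\|w(0)\|_{L^1(B_{R+1})}+C\int_0^t\!\!\int_{B_{R+1}}(|w|+|\beta_w|)\,\ud x\,\ud s .
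\]
Apply \eqref{E:Kato} to $\pm w$ with a spatial cutoff, and stop when $A$ reaches $\delta$. The maximal
inequality for nonnegative supermartingales gives
\begin{equation}\label{E:Lenglart}
\PP\big(\|w(t)\|_{L^1(B_R)}>\lambda,\ t\le\tau\big)\le\delta/\lambda+\PP(A_t\ge\delta).
\end{equation}
By (i) and Corollary \ref{C:Rate}, $\int_0^t\int_{B_{R+1}}(|u|+|b(u)|)\to0$ in probability as
$t\downarrow0$, uniformly over $\cU$. We now choose $w$ in each of the two cases.

{\it Case 1: $u_0\in L^1_{\rm loc}$.} Take $v$ from Lemma \ref{L:Ref} with $g=\sigma(\pi_{K+2}u)$, and let
$w=u-p_t*\pi_Ku(0)-v$. The noise coefficient of $w$ vanishes unless $|w|\ge1$, so \eqref{E:Lenglart}
holds with $\tau=T$. By Jensen's inequality, $|w(0)|\le\phi_{1/N}*(|u_0|-K)^+$. Since $u_0$ is rough,
$\sup_{0\le t\le T}\|p_t*|w(0)|\|_{L^1(B_{R+1})}\to0$ as $K\to\infty$, uniformly in $N$. Finally,
\[
u(t)-p_t*u(0)=w(t)+v(t)-p_t*w(0).
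\]
Let $t\downarrow0$, using Lemma \ref{L:Ref}, and then let $K\to\infty$.

{\it Case 2: \eqref{E:Dalang} holds.} Let $\tau\le T$ be the first time at which
$t^{d/2}\sup_{B_{R+1}}|u(t)|>K$. By (i) and Theorem \ref{T:Local}(b), $\PP(\tau<T)\to0$ as $K\to\infty$,
uniformly over $\cU$. Set
\[
\theta=\frac{\sigma(u)}u\one_{\{1<|u|\le Kt^{-d/2}\}},\qquad g=\sigma(u)\one_{\{|u|\le1\}} .
\]
Then $|g|\le C$ and $|\theta|\le C_Kt^{-\alpha/2}$, and $\theta$ is bounded for each fixed $u\in\cU$. Let
$v$ be the mild solution of the linear equation $\ud v=\frac12\Delta v\,\ud t+(\theta v+g)\ud W$ with
$v(0)=u(0)$. Put $J(t,\cdot)=p_t*(1+|u(0)|)$ and $\Theta(t)=\sup_{s\le t,\,x}\|v(s,x)\|_2/J(s,x)$, which is
finite.

As a function of $y$, the product $p_{t-s}(x-y)p_s(y-z)$ equals $p_t(x-z)$ times a translate of
$p_{s(t-s)/t}$. Minkowski's inequality therefore gives
$\|p_{t-s}(x-\cdot)J(s,\cdot)\|_+^2\le J(t,x)^2k(2s(t-s)/t)$. Consequently,
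\[
\frac{\|v(t,x)-(p_t*u(0))(x)\|_2^2}{(1+\Theta(t))^2J(t,x)^2}
\le C_K\int_0^ts^{-\alpha}k\Big(\frac{2s(t-s)}t\Big)\ud s
\le2C_K\int_0^{t/2}s^{-\alpha}k(s)\,\ud s .
\]
The right side tends to zero as $t\downarrow0$. So $\Theta(t)\le2$ for small $t$, uniformly over $\cU$.
The integrals $\int_{B_{R+1}}J(t,x)\ud x$ are bounded uniformly in $t\le T$ and $N$. Hence
$\E\|v(t)-p_t*u(0)\|_{L^1(B_{R+1})}\to0$ uniformly. On $[0,\tau]\times B_{R+1}$, the field $w=u-v$ has
drift $b(u)$ and noise coefficient $\theta w$, and $w(0)=0$. Now \eqref{E:Lenglart} completes the proof.
\end{proof}

\subsection{A comparison estimate}

For a solution $u$, define
\[
\Lambda_R(u)=\int_0^T\sup_{B_{3R}}\ell(|u(t)|)\,\ud t+\log(1+M_u(T,3R)).
\]
By Corollary \ref{C:Rate} and \eqref{E:Stable}, $\Lambda_R(u)/R^2\to0$ a.s.\ if $u$ is admissible. By
Lemma \ref{L:Unif}(i), the same limit holds in probability uniformly over $\cU$.

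\begin{lemma}\label{L:Comp}
Let $u$ and $\tilde u$ be solutions, possibly with different coefficients and data, and let $t_0>0$.
Suppose that Lemma \ref{L:Kato} applies to $w=u-\tilde u$ on $[t_0,\tau]\times B_{3R}$, and that there
$\beta^+\one_{\{w\ge0\}}\le L_1(\ell(|u|)+\ell(|\tilde u|))w^+$ with $L_1\ge1$. Then
\begin{align*}
\PP\Big(\sup_{t_0\le t\le\tau}\|w^+(t)\|_{L^1(B_R)}>e^{-\gamma R^2/2}\Big)
&\le\PP\big(\|w(t_0)\|_{L^1(B_{3R})}>e^{-\gamma R^2}\big)\\
&\quad+\PP\Big(\Lambda_R(u)+\Lambda_R(\tilde u)\ge\frac{\gamma R^2}{4L_1}\Big)+Ce^{-\gamma R^2/4}.
\end{align*}
\end{lemma}

\begin{proof}
Work on the event $\{\|w(t_0)\|_{L^1(B_{3R})}\le e^{-\gamma R^2}\}$, which is known at time $t_0$. Stop also
when $\Lambda_R(u)+\Lambda_R(\tilde u)$, computed up to the current time, reaches $\gamma R^2/(4L_1)$.
Before that time, $\|w\|_{L^1(B_{3R})}\le e^{\gamma R^2}$. By \eqref{E:Kato} and \eqref{E:Weight},
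\[
Y(t)=\ip{w^+(t),\varphi_R(t)}\exp\Big(-L_1\int_{t_0}^t\sup_{B_{3R}}\big(\ell(|u|)+\ell(|\tilde u|)\big)\ud s\Big)
\]
is at most $Ce^{-\gamma R^2}$ plus a local martingale starting from zero. Moreover,
$\|w^+\|_{L^1(B_R)}\le2e^{\gamma R^2/4}Y$. The maximal inequality gives the result.
\end{proof}

\subsection{Existence, uniqueness and regularity}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Put $b_N=b\circ\pi_N$ and $\sigma_N=\sigma\circ\pi_N$. These satisfy \eqref{E:Growth}.

\step{1} Let $u$ and $\tilde u$ be admissible solutions with the same $u_0$ and $\sigma$, and with drifts
$b\le\tilde b$. Suppose that $\tilde b$ satisfies \eqref{E:OneSide}. Apply Lemma \ref{L:Comp} with
$\tau=T$. Let $t_0\downarrow0$, using Definition \ref{D:Sol}(iii), and then let $R\to\infty$. We obtain
$u\le\tilde u$. In particular, (b) holds.

\step{2} We prove existence when $b$ satisfies \eqref{E:OneSide}. Let $u_N\in\cU$ correspond to
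$(b_N,\sigma_N,u_{0,N})$. Apply Lemma \ref{L:Comp} to $\pm(u_N-u_{N'})$. For $\tau$ take the first time
after $t_0$ at which $|u_N|\vee|u_{N'}|$ reaches $N\wedge N'$ on $\bar B_{3R}$, or $T$ if that is earlier.
By Lemma \ref{L:Unif}(ii), $\PP(\tau<T)\to0$ as $N,N'\to\infty$. Also
$p_{t_0}*u_{0,N}\to p_{t_0}*u_0$ locally uniformly.

Let $N,N'\to\infty$, then $t_0\downarrow0$ using Lemma \ref{L:Unif}(iii), and then $R\to\infty$. This shows
that $(u_N)$ is Cauchy in probability in $C([\delta,T];L^1(B_R))$ for all $\delta$, $T$ and $R$. By Lemma
\ref{L:Unif}(ii), it converges locally uniformly in probability to an adapted continuous field $u$. By
\eqref{E:L2}, $u$ satisfies Definition \ref{D:Sol}(i). By lower semicontinuity, $u$ inherits the three
bounds of Lemma \ref{L:Unif} with the same rates, and with $u_0$ in place of $u(0)$. So $u$ is an
admissible solution.

\step{3} For general $b$, set $\bar b(z)=2\ell(1)+4\int_0^{|z|}\ell(2s)\ud s$ and
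$\tilde\ell(z)=4\ell(2z+1)$. Then
\[
|b(z)|\le\bar b(z)\le(1+|z|)\tilde\ell(|z|)\quad\text{and}\quad|\bar b'(z)|\le\tilde\ell(|z|)\ \text{ a.e.}
\]
The functions $\ell$ and $\tilde\ell$ define the same notion of admissibility. Let
$\chi_n(z)=(n+1-|z|)^+\wedge1$ and $b^{(n)}=\chi_nb+(1-\chi_n)\bar b$. These drifts decrease in $n$ and
agree with $b$ on $[-n,n]$. Each satisfies \eqref{E:Growth} and \eqref{E:OneSide} with $\tilde\ell$ and
some $L_1=L_1(n)$.

By Steps 1 and 2, the corresponding solutions $u^{(n)}$ exist and decrease in $n$. They dominate every
admissible solution with drift $b$. They obey the bounds of Lemma \ref{L:Unif} uniformly in $n$, because
those bounds do not involve $L_1$. By monotonicity and the H\"older bounds, they converge locally
uniformly a.s. As in Step 2, the limit is an admissible solution. This proves (a).

\step{4} We turn to (c). We may take $p$ as large as we like, and \eqref{E:Weak} implies
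\eqref{E:Dalang} with any smaller index. So Steps 1 and 2 of the proof of \cite[Theorem 1.5(c)]{CH} give
the following estimate. If the coefficients are globally Lipschitz and vanish at zero, then the mild
solution $v$ with data $v_0\in L^\infty\cap L^p$ satisfies
\begin{equation}\label{E:Lp}
\E\sup_{(0,\delta]\times\R^d}|v-p_t*v_0|^p\le C'\delta\|v_0\|_{L^p}^p,\qquad0<\delta\le T,
\end{equation}
where $C'$ does not depend on $\delta$ or $v_0$.

Now let $u_N$ denote the mild solution for $(b_N,\sigma_N,u_0)$. It suffices to prove that
\begin{equation}\label{E:Goal}
\lim_{N\to\infty}\PP\Big(\sup_{(0,T]\times\R^d}|u_N|\ge N\Big)=0 .
\end{equation}
Indeed, the $u_N$ agree until their truncation levels are reached, so they then patch together into a
solution that is a.s.\ bounded on each $(0,T]\times\R^d$. Any such solution has
$\Lambda_R=O(\log R)$. Uniqueness follows as in Step 1, by applying Lemma \ref{L:Comp} up to the first
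time at which one of two solutions leaves $[-N,N]$.

Fix $\epsilon>0$, and let $K=\|u_0\|_{L^\infty}+1$. Let $v$ be the mild solution for
$(b_K,\sigma_K,u_0\one_{\{|x|>R\}})$. By \eqref{E:Lp}, we can choose $R$ and $\delta\le T\wedge\frac14$ so
that each of the events
\[
\Big\{\sup_{(0,T]\times\R^d}|v|<K\Big\}\quad\text{and}\quad\Big\{\sup_{(0,\delta]\times\R^d}|u_K|<K\Big\}
\]
has probability at least $1-\epsilon$. In the rest of this step, constants may depend on these choices
and on $b$, but not on $N$.

Let $N>K$, $u=u_N$ and $w=u-v$. As long as $|v|\le K$, the fields $u$ and $v$ solve the same equation, and
$|b_N(u)-b_N(v)|\le C\ell(|u|)|w|$. For $y\in d^{-1/2}\mathbb Z^d$, let
$\omega_y(x)=\exp(-\sqrt{1+|x-y|^2})$, so that $|\Delta\omega_y|\le C\omega_y$. Put
$A(t)=C_2\int_0^t\ell(\|u(s)\|_{L^\infty})\ud s$ with $C_2$ large. Since $w$ is a.s.\ bounded, Lemma
\ref{L:Kato} extends to the test function $\omega_y$. It shows that $e^{-A}\ip{|w|,\omega_y}$ is a
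nonnegative supermartingale for as long as $|v|\le K$. By \eqref{E:Lp}, its initial value is
$\ip{|u_0|\one_{B_R},\omega_y}\le Ce^{-|y|}$.

Let $\tau\le T$ be the first time at which $\|v\|_{L^\infty}>K$, or
$\ip{|w|,\omega_y}>\lambda e^{A-|y|/2}$ for some $y$. By the maximal inequality and a union bound, we can
fix $\lambda$ so that $\PP(\tau<T)\le2\epsilon$.

For $j\ge1$, let $\tau_j=\tau\wedge\inf\{t:A(t)\ge j\}$. Up to this time, $(|u|-K)^+\le|w|$. So Theorem
\ref{T:Local}(a) applies on $B(y,2)$ with $m=Ce^{j-|y|/2}$ and $\rho=\sqrt\delta$. Summing over $y$, we
obtain a random variable $\cN_j$ with $\E\cN_j\le Ce^{6j}$ and
\begin{equation}\label{E:Sum}
\sup_{\delta\le t\le\tau_j}\|u(t)\|_{L^\infty}\le Ce^{2j}2^{(d+1)\cN_j},\qquad
\int_{[\delta,\tau_j]}\|u(t)\|_{L^\infty}^{1/d}\,\ud t\le C(e^{2j}+\cN_j).
\end{equation}
Thus $\xi(t)=\sum_je^{-7j}\|u(t)\|_{L^\infty}^{1/d}\one_{[\delta,\tau_j]}(t)$ satisfies
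$\E\int_0^T\xi\,\ud t\le C$. Taking $j=\lfloor A(t)\rfloor+1$, we get
$\|u(t)\|_{L^\infty}\le e^{7d(A(t)+1)}\xi(t)^d$ on $[\delta,\tau]$. Splitting $\ell$ as in the proof of
Corollary \ref{C:Rate} gives $A'\le C(1+\xi)\,G(14d(A+1))$ there. Hence, on $\{\tau\ge\delta\}$,
\[
\int_{A(\delta)}^{A(\tau)}\frac{\ud s}{G(14d(s+1))}\le C\int_0^T(1+\xi)\,\ud t .
\]
With probability at least $1-\epsilon$, we have $|u|<K$ up to time $\delta$, and then
$A(\delta)\le C_2\ell(K)$. By \eqref{E:Osgood}, the integral on the left diverges at infinity. So there is
$j$, independent of $N$, such that $\PP(\tau_j<T)\le4\epsilon$. By the first bound in \eqref{E:Sum}, the
upper limit in \eqref{E:Goal} is at most $5\epsilon$. This proves (c).

\step{5} It remains to prove (d). H\"older continuity follows from \eqref{E:Rep}, \eqref{E:Holder},
localization and Kolmogorov's criterion. For \eqref{E:Mild}, use the test function
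$p_{t+\epsilon-s}(x-y)\chi(y/R)$ on $[t_0,t]$. Let $\epsilon\downarrow0$, then $t_0\downarrow0$, and then
$R\to\infty$. Since $\Lambda_R(u)=o(R^2)$, we have
$\int_0^T\int_{B_{3R}}(|u|+|b(u)|)\le e^{o(R^2)}$. So the terms containing derivatives of $\chi$ vanish in
the limit, and the drift term converges absolutely. The initial term converges to $(p_t*u_0)(x)$ by
Definition \ref{D:Sol}(iii). Therefore the stochastic integrals converge in probability, and
\eqref{E:Mild} holds.
\end{proof}

\section{Proof of Theorem \ref{T:Sharp}}\label{S:Sharp}

In this section, $c$ denotes a positive constant that may change from line to line.

\subsection{The Dirac mass -- Proof of part (a)}

\begin{proof}
Suppose that $u$ is a solution. Let $\tau=1\wedge\inf\{t>0:\|u(t)\|_{L^1(B_3)}>m\}$, with $m$ so large
that $\PP(\tau=1)\ge3/4$. By Definition \ref{D:Sol}(i), the local martingale
$\int_{t_0}^t\int\chi\sigma(u)\ud W$ is bounded by $Cm$ on $[t_0,\tau]$, for every $t_0>0$. Hence
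\begin{equation}\label{E:Finite}
\E\int_0^\tau\|\chi\,\sigma(u(s))\|_\cH^2\,\ud s<\infty .
\end{equation}
For small $s$, Definition \ref{D:Sol}(iii) gives $\int_{B_{\sqrt s}}|u(s)|\ge\frac12\int_{B_1}p_1$ with
probability at least $3/4$. On this event, the function $g=\sigma(u(s))\one_{B_{\sqrt s}}\ge0$ satisfies
$\int g\ge cs^{-\alpha/2}$, by Jensen's inequality. Moreover, $|\hat g(\xi)|\ge\cos(1)\int g$ for
$|\xi|\le s^{-1/2}$. So
\[
\|\chi\,\sigma(u(s))\|_\cH^2\ge\|g\|_\cH^2\ge cs^{-\alpha}\hat f\big(B_{s^{-1/2}}\big).
\]
Now \eqref{E:Finite} implies that $\int_0^1s^{-\alpha}\hat f(B_{s^{-1/2}})\ud s<\infty$. By Fubini's
theorem this is \eqref{E:Dalang}, a contradiction. The converse implication in (a) is Theorem
\ref{T:Main}(a) with $\ell(z)=\log(e+z)$.
\end{proof}

\subsection{Large initial data -- Proof of part (b)}

\begin{proof}
Suppose that $u\ge0$ is a solution. We argue pathwise, by Kaplan's test function method. The mollifier
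$\phi=\phi_1$ satisfies $\Delta\phi\ge-C\phi$. For $X(t)=\ip{u(t),\phi(\cdot-y)}$, the set $\{u\ge X/2\}$
contributes at least $X/2$. Therefore
\[
X'\ge-CX+\tfrac12X\ell(X/2)\ge\tfrac14X\ell(X/2)\qquad\text{when $X$ is large}.
\]
For large $R$, there is $y\in B_R$ with $X(0+)\ge cR^{-d}u_0(B_R)\ge c\,u_0(B_R)^{1/(d+1)}$. Then
$\psi=\log(X/2)$ satisfies $\psi'\ge G(\psi)/4$ and $\psi(0+)\ge c\log(R+u_0(B_R))$.

Since $u_0$ is not admissible and $G(s)\ge s$, the integral $\int_{\psi(0+)}^{R^2}\ud s/G$ is bounded above
along some sequence $R\to\infty$. So there is a fixed time $t_1$ such that $X(t_1)\ge e^{R^2}$ along this
sequence. As $u$ is a nonnegative supersolution of the heat equation,
\[
u(t_1+1,0)\ge(p_1*u(t_1))(0)\ge c\,e^{R^2-(R+1)^2/2}\to\infty,
\]
which is impossible.
\end{proof}

\subsection{Non-uniqueness -- Proof of part (c)}

\begin{proof}
It suffices to take $d=1$, since the example can be made constant in the other variables. We construct a
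solution with a sequence of local maxima, each lying at the foot of a steep step of $b$. In a second
solution, each maximum is pushed over its step by the next one.

\step{1} For $n\ge1$, let $t_n=2^{-n-2}$, $a_n=(t_n-2t_n^2)^{1/2}$ and
$\Phi_n(t,x)=e^t(p_t(x-a_n)+p_t(x+a_n))$. This function is even in $x$, and
\[
\partial_t\log\Phi_n(t,0)=\frac{2t^2-t+a_n^2}{2t^2},\qquad
\partial_x^2\log\Phi_n(t,0)=\frac{a_n^2-t}{t^2}.
\]
So $\Phi_n$ has a strict local maximum at $(t_n,0)$. Choose compact rectangles
$D_n\subset(0,\frac12)\times\R$, centered at $(t_n,0)$, on which this is the only maximum point. Choose
them so that $D_{n+1}$ lies strictly earlier in time than $D_n$. Let $D_n'$ be the concentric rectangle of
half the size. Choose $A_n\ge1$ inductively so that
\[
A_n\Phi_n(t_n,0)>2+\sup_{D_n\setminus D_n'}A_n\Phi_n,\qquad
\min_{D_{n+1}}A_{n+1}\Phi_{n+1}>3+A_n\Phi_n(t_n,0).
\]
Put $u_0=\sum_nA_n(\delta_{x_n-a_n}+\delta_{x_n+a_n})$ and $U_0=e^tp_t*u_0$, and translate $D_n$ and $D_n'$
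by $x_n$ in space. Take $x_n\ge1+A_1+\dots+A_n$, so that $u_0$ is rough. Let $x_n$ increase so fast that
the terms of $U_0$ with index other than $n$ add up to at most one on $D_n$.

\step{2} Let $\cG F(t)=\int_0^te^{t-s}p_{t-s}*F(s)\,\ud s$, and let $\eta_n\in(0,1]$ be numbers to be chosen
below. For a continuous function $Y$ with $0\le Y\le e^t-1$, define
\[
U=U_0+Y,\qquad z_n=\max_{D_n}U,\qquad h(z)=\sum_{n\ge1}2^{-n}\min\big(1,(z-z_n)^+/\eta_n\big).
\]
By Step 1, the maximum $z_n$ is attained at a point $\bx_n\in D_n'$, and $U>z_n+1$ on $D_{n+1}$. So $h$ is
nondecreasing and locally Lipschitz, $0\le h\le1$, and $h(U)$ is constant on each $D_n$.

The map $Y\mapsto\cG h(U)$, in which $h$ also depends on $Y$, preserves the convex set of such functions
$Y$. It is continuous and compact for locally uniform convergence. By the Schauder--Tychonoff theorem it
has a fixed point. The corresponding $U$ solves \eqref{E:SHE} with $b(z)=z+h(z)$ and $\sigma=0$.

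\step{3} Let $E_n(s)=\bx_n+[s,2s]\times[-s,s]$. On $D_n$, the function $U$ solves a linear equation with
constant coefficients and a constant source. Interior estimates therefore bound its second derivatives
near $D_n'$. Hence there are $C_n,s_n>0$ such that, for $s\le s_n$, we have $E_n(s)\subset D_n$ and
\[
U\ge z_n-C_ns^2,\qquad\cG\big(2^{-n}\one_{E_n(s/4)}\big)\ge c\,2^{-n}s^{3/2}\ge2C_ns^2\qquad\text{on }E_n(s).
\]
Since $D_{n+1}$ precedes $D_n$, there is also $\gamma_n\in(0,1]$ such that
$\cG(2^{-n-1}\one_{E_{n+1}(s_{n+1})})\ge\gamma_n$ on $D_n$. The numbers $C_n$, $s_n$ and $\gamma_n$ depend
neither on $(\eta_k)$ nor on the fixed point. So we may choose $\eta_n=C_n(4^{-k_n}s_n)^2$, with the
integer $k_n$ so large that $2\eta_n\le\gamma_n$. Put
\[
F=\sum_{n\ge1}\sum_{k=0}^{k_n}2^{-n}\one_{E_n(4^{-k}s_n)} .
\]
The sets in this sum are disjoint. On each set with index $n$, the bounds above give
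$U+\cG F\ge z_n+\eta_n$, while $U\le z_n$. Thus $h(U+\cG F)\ge h(U)+F$ everywhere.

It follows that $V_0=U+\cG F$ satisfies $V_0\le U_0+\cG h(V_0)$. The iterates
$V_{i+1}=U_0+\cG h(V_i)$ therefore increase to a solution $V\ge U+\cG F$, which differs from $U$. Both
solutions lie between $U_0$ and $U_0+e^t-1$, so both are admissible.
\end{proof}

\end{document}
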